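\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\F}{\mathbf F}
\newcommand{\HH}{\mathbf H}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}

\begin{document}

\title[An elementary proof of the bq-dichotomy]{An elementary proof of the bq-dichotomy for free and surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free groups, surface groups, quasimorphisms, invariant norms}

\begin{abstract}
Brandenbursky and Marcinkowski determined which elements of a free group or a surface group are undistorted in the $\Aut$-invariant word norm, and showed that quasimorphisms detect all of them. We give a short self-contained proof. For surfaces it replaces the theory of mapping class groups by counting in a tree and Stokes' theorem. The main step is an explicit homogeneous quasimorphism which is non-zero on a given separating simple closed geodesic and vanishes on all the other simple closed geodesics.
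\end{abstract}

\maketitle

\section{Introduction.}

Let $G$ be a free group $\F$, or the fundamental group $\Gamma$ of a closed oriented surface $S$ of positive genus. In $\F$ let $P$ be the set of \textbf{primitive} elements, the members of free bases. In $\Gamma$ let $P$ be the set of \textbf{simple} elements, the classes of embedded based loops. Put
$$
|x|=\min\{n : x \text{ is a product of } n \text{ elements of } P\}.
$$
The set $P$ is a finite union of $\Aut(G)$-orbits, and all generating sets with this property give bi-Lipschitz equivalent norms. For this reason $|\cdot|$ is called the \textbf{$\Aut$-norm}, see \cite[Section 2]{BM}.

An element $x$ is \textbf{undistorted} if $|x^n|\geq Cn$ for some $C>0$ and all $n\geq1$. This is the case if some homogeneous quasimorphism is bounded on $P$ and non-zero on $x$. The \textbf{bq-dichotomy} asserts that such a quasimorphism exists unless the subgroup $\langle x\rangle$ is bounded. Call an element of $\F$ \textbf{separable} if it lies in a proper free factor. We prove the main theorem of Brandenbursky and Marcinkowski \cite[Theorem 1]{BM} in the following slightly sharper form.

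\begin{maintheorem}\label{thm:main}
Let $G$ be $\F$ or $\Gamma$, and let $x\in G$.
\begin{enumerate}
\item[a)] If $x\in\F$ is separable, or if $x\in\Gamma$ is a power of a non-separating simple loop, then $|x^n|\leq2$ for all $n\in\Z$.
\item[b)] Otherwise there is a homogeneous quasimorphism $q\colon G\to\R$ such that $q(x)\neq0$ and $q$ vanishes on $P$ outside at most two conjugacy classes. In particular, $q$ is bounded on $P$ and $x$ is undistorted.
\end{enumerate}
\end{maintheorem}

The norm was shown to be unbounded by Bardakov, Shpilrain and Tolstykh \cite{BST} for free groups of finite rank, and by Calegari \cite{C} for hyperbolic surface groups. Calegari proved that elements with self-intersections are undistorted, and asked about simple ones. The answer given in \cite{BM} embeds $\Gamma$ in a mapping class group. It then finds the Nielsen--Thurston form of a point-pushing map by extending a theorem of Kra \cite{Kra}, and applies the quasimorphisms of Bestvina, Bromberg and Fujiwara \cite{BBF}. We know of no other proof for separating loops. Later related work \cite{MP,CDGPW,FW} concerns the large-scale geometry of these norms and $\Aut$-invariant quasimorphisms. The latter are the subject of the second theorem of \cite{BM}, which we do not discuss.

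Our proof uses only textbook facts about quasimorphisms and closed geodesics. The new part is the treatment of a separating geodesic $\gamma$ in Subsection~\ref{ss:sep}. Following Barge and Ghys \cite{BG}, we integrate a $1$-form along geodesics. If the form is supported in a collar of $\gamma$, the integral measures twisting around $\gamma$. Between two consecutive crossings with $\gamma$, a simple geodesic spirals out of the collar and then spirals back in \emph{on the same side}, so the two contributions cancel up to a bounded error. These errors may accumulate. To remove them, we cut paths into pieces by a local rule and discard each piece whose integral is small. Ignoring contributions below a threshold is a device familiar from \cite{BBF}.

The remaining cases follow known ideas, and both reduce to counting segments in a tree. For non-simple elements we use Calegari's observation that a simple geodesic cannot follow a self-intersecting one for long. For free groups we keep the strategy of \cite{BST,BM}, and we include short proofs of the two facts about Whitehead graphs on which it rests.

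\section{Preliminaries.}

\subsection{Quasimorphisms and distortion.}
A \textbf{quasimorphism} is a function $q\colon G\to\R$ for which $D_q=\sup_{g,h}|q(gh)-q(g)-q(h)|$ is finite. It is \textbf{homogeneous} if $q(g^n)=nq(g)$ for all $g\in G$ and $n\in\Z$, and then it is invariant under conjugation. For every quasimorphism $q$, the limit $\lim_n q(g^n)/n$ exists and defines a homogeneous quasimorphism \cite[Section 2.2]{scl}. If $q$ is homogeneous and $|q|\leq C$ on $P$, then
$$
n|q(x)|=|q(x^n)|\leq (C+D_q)\,|x^n|\qquad(n\geq1).
$$
So the last sentence of Theorem~\ref{thm:main} follows from the one before it.

Let $G$ act on a set $X$. A \textbf{quasi-cocycle} is a $G$-invariant antisymmetric function $c\colon X\times X\to\R$ such that, for some $D$ and all $p_1,p_2,p_3\in X$,
$$
|c(p_1,p_2)+c(p_2,p_3)+c(p_3,p_1)|\leq D.
$$
Cutting into triangles, we see that the sum of $c$ over the sides of a closed $k$-gon is at most $(k-2)D$ in absolute value.

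\begin{lemma}\label{lem:cocycle}
If $c$ is a quasi-cocycle, then $\bar c(g)=\lim_n c(o,g^no)/n$ is a homogeneous quasimorphism which does not depend on the point $o\in X$.
\end{lemma}

\begin{proof}
The triangle $o,go,gho$ shows that $g\mapsto c(o,go)$ is a quasimorphism. The quadrilateral $o,go,go',o'$ shows that $|c(o,go)-c(o',go')|\leq 2D$, because its other two sides cancel.
\end{proof}

\subsection{Counting quasimorphisms.}
The next construction is due to Brooks \cite{Brooks} for Cayley trees, and to Monod and Shalom \cite{MS} in general. Let $G$ act on a tree, and let $\sigma$ be an oriented segment with $r\geq1$ edges. Call the $G$-translates of $\sigma$ its \textbf{copies}. For vertices $u,v$, let $c_\sigma(u,v)$ be the number of copies in $[u,v]$ that point towards $v$, minus the number that point towards $u$.

\begin{lemma}\label{lem:count}
The function $c_\sigma$ is a quasi-cocycle, and $q_\sigma=\bar c_\sigma$ has the following properties.
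\begin{enumerate}
\item[a)] If $g$ fixes a vertex, or translates along a line containing no copy of $\sigma$ in either direction, then $q_\sigma(g)=0$.
\item[b)] If $g$ translates along a line containing a copy of $\sigma$ in the direction of translation and none in the opposite direction, then $q_\sigma(g)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Three vertices span a tripod. A copy contained in one leg is counted twice, with opposite signs. Any other copy that is counted has the centre in its interior, and each side has at most $r-1$ such subsegments. Hence $D=3(r-1)$ works. For a) and b), take $o$ to be the fixed vertex or a vertex of the line. In case b) the segment $[o,g^no]$ contains at least $n-O(1)$ copies.
\end{proof}

\section{The $\Aut$-norm on free groups.}

\subsection{Whitehead graphs.}
In this subsection $\F$ has finite rank at least two. Given a basis $B$, call the elements of $B\cup B^{-1}$ \textbf{letters}, and let $T_B$ be the Cayley tree. Let $w\neq1$ have cyclic reduction $w_1\cdots w_k$. The \textbf{Whitehead graph} $\Wh_B(w)$ has the letters as its vertices, and one edge from $w_i^{-1}$ to $w_{i+1}$ for each $i\in\Z/k\Z$. Thus, for any $v\in\F$, two letters $y,z$ are adjacent exactly when some translate of the axis of $w$ in $T_B$ passes through $vy,v,vz$.

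The two lemmas below are due to Whitehead \cite{Wh} and Stallings \cite{St}. The colouring argument in the first is essentially that of Dicks \cite{Dicks}; for a proof by folding see \cite{HW}.

\begin{lemma}\label{lem:cut}
If $s\neq1$ is separable and $B$ is any basis, then $\Wh_B(s)-a$ is disconnected for some letter $a$.
\end{lemma}

\begin{proof}
Choose a basis $B'$ and $t\in B'$ with $s\in\langle B'\setminus\{t\}\rangle$. Colour $g\in\F$ red if its reduced $B'$-word begins with $t$, and blue otherwise. Both colours occur infinitely often, and $g$ and $gs$ always have the same colour. For a letter $y$, the elements $g$ and $gy$ have the same colour as soon as $g$ is longer than $y$ with respect to $B'$. So only finitely many edges of $T_B$ join different colours.

Let $C(v)$ be the subtree of elements whose reduced $B$-word begins with $v$. Call it \emph{mixed} if it has infinitely many vertices of each colour. The subtree $C(1)$ is mixed, and only finitely many are, since each of them contains one of the edges above. Take a longest $v$ for which $C(v)$ is mixed. If $vy$ is longer than $v$, give the letter $y$ the colour of all but finitely many vertices of $C(vy)$. Both colours occur among the letters. If $v\neq1$, let $a$ be the only uncoloured letter. If $v=1$, choose $a$ so that both colours occur among the other letters.

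Suppose that $y,z\neq a$ are adjacent in $\Wh_B(s)$. Then some $g$ takes the axis of $s$ to a line through $vy,v,vz$. The vertices $gs^n$, $n\in\Z$, have one colour and converge to the two ends of this line. Infinitely many of them therefore lie in each of $C(vy)$ and $C(vz)$, so $y$ and $z$ have the same colour.
\end{proof}

\begin{lemma}\label{lem:min}
Let $x$ be non-separable, and let $B$ be a basis in which the length of $x$ is minimal. Then $x$ is cyclically reduced, and $\Wh_B(x)-a$ is connected for every letter $a$.
\end{lemma}

\begin{proof}
The first claim holds because we may conjugate $B$. The degree $\deg a$ of a letter is the number of occurrences of $a^{\pm1}$ in $x$. It is positive, as $x$ is not separable. For a set $Y$ of letters, let $e(Y)$ count the edges with exactly one end in $Y$. We claim that
\begin{equation}\label{eq:cut}
e(Y)\geq\deg a\qquad\text{whenever } a\in Y \text{ and } a^{-1}\notin Y.
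\end{equation}
Indeed, the letters label the half-edges of the rose with petals $B$. Stretch the vertex of the rose into a new edge, with the half-edges in $Y$ at one end and the others at the other end. The loop $x$ now crosses the new edge $e(Y)$ times. The edge $a$ is no longer a loop, and collapsing it gives another rose, hence another basis. In this basis the cyclic length of $x$ exceeds its old length by at most $e(Y)-\deg a$. Minimality gives \eqref{eq:cut}.

Suppose that $\Wh_B(x)-a$ is disconnected, and let $Z$ be the vertex set of a component not containing $a^{-1}$. All edges leaving $Z$ end at $a$, so $e(Z\cup\{a\})=\deg a-e(Z)$. By \eqref{eq:cut} we get $e(Z)=0$, and by \eqref{eq:cut} again $Z=Z^{-1}$. Consecutive letters of $x$ are then both in $Z$ or both outside $Z$. So $x$ omits some element of $B$, a contradiction.
\end{proof}

\subsection{Distortion in free groups.}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\F$]
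If $x$ is separable, choose a basis $B'$ and $t\in B'$ with $x\in\langle B'\setminus\{t\}\rangle$. Replacing $t$ by $x^nt$ gives another basis. Hence $x^n=(x^nt)t^{-1}$ has norm at most $2$.

Let $x$ be non-separable, so that the rank is finite. In rank one, an isomorphism $\F\to\Z$ serves as $q$. In higher rank, take $B$ as in Lemma~\ref{lem:min} and let $\sigma=[1,x^2]\subset T_B$.

Let $s\neq1$ be separable. If the axis of $s$ contained a copy of $\sigma$ in either direction, then letters adjacent in $\Wh_B(x)$ would be adjacent in $\Wh_B(s)$. This contradicts Lemmas~\ref{lem:cut} and~\ref{lem:min}. Thus $q_\sigma$ vanishes on all separable elements, and in particular on $P$.

The axis of $x$ contains $\sigma$. A copy in the opposite direction would make $x^{-1}$ a cyclic permutation of $x$, but no non-trivial element of $\F$ is conjugate to its inverse. Therefore $q_\sigma(x)>0$.
\end{proof}

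\section{The $\Aut$-norm on surface groups.}

\subsection{Simple lines and dual trees.}
Until Subsection~\ref{ss:end}, the genus is at least two. Fix a hyperbolic metric on $S$, so that $\Gamma$ acts freely on the hyperbolic plane $\HH$. Denote the axis of $g\neq1$ by $L_g$. A \textbf{simple line} is a lift of a simple closed geodesic. We use the following standard facts, see \cite[Chapters 1 and 3]{FM}.
\begin{itemize}
\item The lifts of a closed geodesic form a locally finite family. Two distinct axes have no common endpoint at infinity.
\item An axis is a simple line if and only if it crosses none of its translates.
\item An element $s\neq1$ is simple if and only if it is freely homotopic to a simple closed geodesic traversed once. It is then represented by a based loop isotopic to this geodesic.
\item There are finitely many simple closed geodesics that cut $S$ into discs.
\end{itemize}

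A simple closed geodesic $\delta$ has a \textbf{dual tree} $T_\delta$. Its edges are the lifts of $\delta$, and its vertices are the complementary regions in $\HH$. If $L_g$ crosses no lift of $\delta$, then $g$ fixes a vertex of $T_\delta$. Otherwise the lifts crossed by $L_g$, taken in order, form a line in $T_\delta$ along which $g$ translates.

\subsection{Non-simple elements.}

\begin{proposition}\label{prop:nonsimple}
If $x\neq1$ and $L_x$ is not a simple line, then some homogeneous quasimorphism is positive on $x$ and vanishes on all simple elements.
\end{proposition}

\begin{proof}
Put $L=L_x$, and choose $h\in\Gamma$ such that $L$ crosses $hL$. The image of $L$ in $S$ does not lie in a disc, so it crosses some simple closed geodesic $\delta$. Let $\ell_i$, $i\in\Z$, be the lifts of $\delta$ crossed by $L$, numbered in the direction of $x$. Since $x$ shifts this sequence, $\ell_n$ and $\ell_{-n}$ shrink to the two endpoints of $L$ as $n\to\infty$. Hence the geodesics crossing both of them converge to $L$. Crossing is an open condition and the translates of $L$ are locally finite. So we can fix $n\geq1$ such that every geodesic $M$ crossing $\ell_{-n}$ and $\ell_n$ satisfies:
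\begin{enumerate}
\item[(i)] $M$ crosses $hM$;
\item[(ii)] if $M$ is a translate of $L$, then $M=L$.
\end{enumerate}
Let $\sigma$ be the segment of $T_\delta$ with edges $\ell_{-n},\dots,\ell_n$. By (i), no simple line crosses all the edges of a copy of $\sigma$. So $q_\sigma$ vanishes on simple elements, by Lemma~\ref{lem:count}a). If $L$ ran through a copy $g\sigma$ backwards, then by (ii) $g^{-1}$ would preserve $L$ and reverse its direction, and so would have a fixed point. This is impossible, and Lemma~\ref{lem:count}b) gives $q_\sigma(x)>0$.
\end{proof}

\subsection{Separating elements.}\label{ss:sep}
Let $\gamma$ be an oriented separating simple closed geodesic of length $\lambda$, and let $z\in\Gamma$ be freely homotopic to it. In this subsection a \textbf{wall} is a lift of $\gamma$.

\begin{proposition}\label{prop:sep}
There is a homogeneous quasimorphism $q$ with $q(z)=1$ which vanishes on every simple element not conjugate to $z^{\pm1}$.
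\end{proposition}

We first set up a collar, a $1$-form and a set of marked points on the walls.

\smallskip\noindent\textbf{The collar.}
Given a wall $\ell$, use the upper half-plane model in which $\ell$ is the imaginary axis. Its stabilizer is generated by multiplication by $e^\lambda$. Let $M\neq\ell$ be a simple line that does not cross $\ell$, for example another wall. Its endpoints $u,v$ have the same sign, and
\begin{equation}\label{eq:shadow}
\bigl|\log(v/u)\bigr|\leq\lambda,
\end{equation}
because otherwise $M$ would cross its translate $e^\lambda M$. Consequently $M$ is at least as far from $\ell$ as the geodesic with endpoints $1$ and $e^\lambda$ is. Call the latter distance $3\varepsilon$. The closed $\varepsilon$-neighbourhoods of the walls are then disjoint, and they cover an annulus $N\subset S$ around $\gamma$. A simple line meets the neighbourhood of a wall only if it equals or crosses that wall.

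\smallskip\noindent\textbf{The form.}
Choose a smooth $1$-form $\omega$ supported in the interior of $N$ with $\int_\gamma\omega=1$, and lift it to $\HH$. For $p,p'\in\HH$ put
$$
b(p,p')=\int_{[p,p']}\omega .
$$
Hyperbolic triangles have area at most $\pi$. By Stokes' theorem, $b$ is a quasi-cocycle with constant $D=\pi\sup|d\omega|$. Taking the base point on $L_g$, we see that $\bar b(g)$ is the integral of $\omega$ over the closed geodesic of $g$. This is the quasimorphism of \cite{BG}.

\smallskip\noindent\textbf{The marks.}
A \textbf{triple} consists of three walls $\ell^-,\ell,\ell^+$ forming a segment of $T_\gamma$, so that $\ell$ separates the other two. Its \textbf{mark} is the point where $\ell$ meets the common perpendicular of $\ell^-$ and $\ell^+$. Marks are $\Gamma$-equivariant and do not change when the triple is reversed.

\begin{lemma}\label{lem:small}
There is a constant $K$ with the following property. If a simple line crosses the walls $\ell_0,\ell_1,\ell_2,\ell_3$ consecutively, and $m,m'$ are the marks of $(\ell_0,\ell_1,\ell_2)$ and $(\ell_1,\ell_2,\ell_3)$, then $|b(m,m')|\leq K$.
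\end{lemma}

\begin{proof}
Let the line $M$ cross $\ell_1$ at $p$ and $\ell_2$ at $p'$. We first bound $b(p,p')$. Since $\gamma$ separates, the simple closed geodesic covered by $M$ crosses it at least twice. So $[p,p']$ projects to an embedded arc $A$ with distinct endpoints on $\gamma$, and $A$ lies on one side of $\gamma$. If $M$ meets the neighbourhood of a wall, it does so in a single segment around a crossing point. Hence $A\cap N$ consists of an initial and a final subarc of $A$.

These two subarcs are disjoint and run across the same half of $N$, so they cut that half into two discs. The boundary of either disc consists of the two subarcs, an arc of $\gamma$, and an arc of $\partial N$, on which $\omega$ vanishes. It traverses one subarc away from $\gamma$ and the other towards $\gamma$, just as $A$ does. Stokes' theorem gives
$$
|b(p,p')|\leq\int_\gamma|\omega|+\int_S|d\omega| .
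$$

Next we compare $p$ with $m$. In the coordinates where $\ell_1$ is the imaginary axis, a geodesic with endpoints $-u<0<v$ meets $\ell_1$ at $i\sqrt{uv}$. If it crosses $\ell_0$ and $\ell_2$, then \eqref{eq:shadow}, applied to these two walls, confines each of $\log u$ and $\log v$ to an interval of length $\lambda$. This applies both to $M$ and to the common perpendicular of $\ell_0$ and $\ell_2$. So $p$ and $m$ are at most $\lambda$ apart on $\ell_1$, and $|b(m,p)|\leq\int_\gamma|\omega|$. The same holds for $p'$ and $m'$. The quadrilateral $m,p,p',m'$ now shows that we can take $K=3\int_\gamma|\omega|+\int_S|d\omega|+2D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Discard the small values of $b$ by setting
$$
b_K(p,p')=\begin{cases} b(p,p')&\text{if } |b(p,p')|>K,\\ 0&\text{otherwise.}\end{cases}
$$
Then $|b_K-b|\leq K$. Let $X\subset\HH$ be the complement of the walls. For $p,p'\in X$, let $\ell_1,\dots,\ell_k$ be the walls separating $p$ from $p'$, in order, and let $m_i$ be the mark of $(\ell_{i-1},\ell_i,\ell_{i+1})$. Join $p$ to $p'$ by the broken line with vertices
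$$
p,\ m_2,\ \dots,\ m_{k-1},\ p'.
$$
For $k\leq2$ this is the single side $[p,p']$. Define $c(p,p')$ to be the sum of $b_K$ over the sides of this broken line. The function $c$ is $\Gamma$-invariant and antisymmetric.

\emph{Step 1: $c$ is a quasi-cocycle.} The regions containing $p_1,p_2,p_3\in X$ span a tripod in $T_\gamma$. The two broken lines issuing from $p_j$ have a common beginning, whose vertices are $p_j$ and the marks of the triples contained in the $j$-th leg. These common parts cancel in the sum
$$
c(p_1,p_2)+c(p_2,p_3)+c(p_3,p_1).
$$
Every other mark comes from a triple having the centre of the tripod in its interior, and each of the three broken lines has at most two such marks. What remains is the sum of $b_K$ over a closed polygon with at most nine sides. Its absolute value is at most $7D+9K$. Put $q=\bar c$.

\emph{Step 2: axes that cross no wall.} If $L_g$ crosses no wall, choose $o$ in a region preserved by $g$. Then $c(o,g^no)=b_K(o,g^no)$, so $q(g)=\bar b(g)$. In particular $q(z)=1$. If such a $g$ is simple and not conjugate to $z^{\pm1}$, then its geodesic misses $N$, and $q(g)=0$.

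\emph{Step 3: simple axes that cross walls.} Let $s$ be simple, and let $L_s$ cross the walls $\ell_i$, $i\in\Z$, in order, with $s\ell_i=\ell_{i+k}$ and $k\geq1$. Let $m_i\in\ell_i$ be the corresponding marks. By Lemma~\ref{lem:small}, $b_K(m_i,m_{i+1})=0$ for all $i$. Choose $o\in L_s$ between $\ell_0$ and $\ell_1$. For $n\geq3$ only the first and last sides of the broken line contribute, so
$$
c(o,s^no)=b_K(o,m_2)+b_K(m_{nk-1},s^no)=b_K(o,m_2)+b_K(m_{-1},o).
$$
This does not depend on $n$. Hence $q(s)=0$.
\end{proof}

\subsection{Distortion in surface groups.}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Gamma$]
Let $\alpha$ be a non-separating simple loop. There is a simple loop $\beta$ that crosses $\alpha$ at the base point and meets it nowhere else. Take a parallel copy of $\alpha$ on the side into which $\beta$ departs. The powers of the Dehn twist about this copy carry $\beta$ to simple loops representing $\alpha^n\beta$, for all $n\in\Z$. Hence $\alpha^n=(\alpha^n\beta)\beta^{-1}$ has norm at most $2$, which proves a). On the torus every element is covered by a).

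Now let the genus be at least two, and suppose that $x$ is not a power of a non-separating simple loop. If $L_x$ is not a simple line, apply Proposition~\ref{prop:nonsimple}. Otherwise $x=z^k$, where $k\geq1$ and $z$ is freely homotopic to a simple closed geodesic. By assumption this geodesic separates. Proposition~\ref{prop:sep} then gives the required $q$, with $q(x)=k$.
\end{proof}

\subsection{Remarks.}

\begin{remark}
The hypothesis that $\gamma$ separates enters only in the bound for $b(p,p')$ in Lemma~\ref{lem:small}. If $\gamma$ does not separate, an arc can return to it from the other side, and then the two spirals add up instead of cancelling.
\end{remark}

\begin{remark}
Two consequences drawn in \cite{BM} follow at once. Lemmas~\ref{lem:cut} and~\ref{lem:min} give Stallings' criterion: in finite rank at least two, $x\neq1$ is separable if and only if, in every basis, its Whitehead graph is disconnected or has a cut vertex. Theorem~\ref{thm:main} also answers \cite[Question 1.6]{C}, because the generating sets in that question are finite unions of $\Aut(\Gamma)$-orbits \cite[Remark 1.4]{C}.
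\end{remark}

\begin{thebibliography}{99}

\bibitem{BST} V.~Bardakov, V.~Shpilrain and V.~Tolstykh, \emph{On the palindromic and primitive widths of a free group}, J. Algebra 285 (2005), 574--585.

\bibitem{BG} J.~Barge and \'E.~Ghys, \emph{Surfaces et cohomologie born\'ee}, Invent. Math. 92 (1988), 509--526.

\bibitem{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{Stable commutator length on mapping class groups}, Ann. Inst. Fourier 66 (2016), 871--898.

\bibitem{BM} M.~Brandenbursky and M.~Marcinkowski, \emph{Aut-invariant norms and Aut-invariant quasimorphisms on free and surface groups}, Comment. Math. Helv. 94 (2019), 661--687; arXiv:1702.01662.

\bibitem{Brooks} R.~Brooks, \emph{Some remarks on bounded cohomology}, in: Riemann surfaces and related topics, Ann. of Math. Stud. 97, Princeton Univ. Press, 1981, 53--63.

\bibitem{C} D.~Calegari, \emph{Word length in surface groups with characteristic generating sets}, Proc. Amer. Math. Soc. 136 (2008), 2631--2637; arXiv:0704.3825.

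\bibitem{scl} D.~Calegari, \emph{scl}, MSJ Memoirs 20, Math. Soc. Japan, 2009.

\bibitem{CDGPW} S.~Chu, G.~Domat, C.~Gao, A.~Prasanna and A.~Wright, \emph{The infinite dimensional geometry of conjugation invariant generating sets}, arXiv:2506.18618.

\bibitem{Dicks} W.~Dicks, \emph{On Whitehead's first free-group algorithm, cutvertices, and free-product factorizations}, arXiv:1704.05338.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{FW} F.~Fournier-Facio and R.~D.~Wade, \emph{Aut-invariant quasimorphisms on groups}, arXiv:2211.00800.

\bibitem{HW} M.~Heusener and R.~Weidmann, \emph{A remark on Whitehead's cut-vertex lemma}, J. Group Theory 22 (2019), 15--21.

\bibitem{Kra} I.~Kra, \emph{On the Nielsen--Thurston--Bers type of some self-maps of Riemann surfaces}, Acta Math. 146 (1981), 231--270.

\bibitem{MP} D.~Margalit and A.~Putman, \emph{Surface groups, infinite generating sets, and stable commutator length}, arXiv:1807.00833.

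\bibitem{MS} N.~Monod and Y.~Shalom, \emph{Cocycle superrigidity and bounded cohomology for negatively curved spaces}, J. Differential Geom. 67 (2004), 395--455.

\bibitem{St} J.~R.~Stallings, \emph{Whitehead graphs on handlebodies}, in: Geometric group theory down under, de Gruyter, 1999, 317--330.

\bibitem{Wh} J.~H.~C.~Whitehead, \emph{On certain sets of elements in a free group}, Proc. London Math. Soc. (2) 41 (1936), 48--56.

\end{thebibliography}

\end{document}
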